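\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf Large deviation principles for birth-death processes\\[2mm]
with regularly varying rates under arbitrary scaling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} We study large deviations of $\xi(tT)/\varphi(T)$, $0\le t\le1$, where $\xi$ is a birth-death process whose birth and death rates vary regularly with indices $l$ and $m$. Logachov, Suhov, Vvedenskaya and Yambartsev proved a large deviation principle in $L_1$ for power rates with $l<m=1$ and $\varphi$ growing at least exponentially. We prove it for all power rates with $l<m$ and all orders of growth of $\varphi$, including those for which exponential tightness fails. It also holds in the Borovkov metric, as these authors expected, and in a stronger metric of type $M_1$. For regularly varying rates, with indices in either order, we obtain a local principle with a single three-term functional and give criteria for exponential tightness and for the full principle.

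\section{Introduction and definitions}

Birth-death processes are the basic models for populations and queues that change by one unit at a time, and they are a standard object of large deviation theory; see \cite{SW}. When the rates grow with the population size, an atypical trajectory pays for three things: climbing, descending faster than the death rate allows, and staying at a high level. Which cost dominates depends on how space is scaled against time. This paper describes the outcome for all scalings.

Let $\xi(t)$, $t\ge0$, be the Markov process on $\mathbb Z^+=\{0,1,\dots\}$ with $\xi(0)=0$ that jumps from $x$ to $x+1$ at rate $\lambda(x)>0$ and to $x-1$ at rate $\mu(x)$. Here $\mu(0)=0$ and $\mu(x)>0$ for $x\ge1$. Put $\eta=\lambda+\mu$, and extend the rates to real arguments by taking the integer part. Our standing assumption is that, for all $y>0$,
\begin{equation}\label{RV}
\lim_{x\to\infty}\frac{\lambda(yx)}{\lambda(x)}=y^l,\qquad
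\lim_{x\to\infty}\frac{\mu(yx)}{\mu(x)}=y^m,\qquad
\lim_{x\to\infty}\frac{\lambda(x)}{\mu(x)}=r\in[0,\infty],
\end{equation}
where $l,m\ge0$ and $\gamma:=\max(l,m)>0$. The third limit exists automatically if $l\ne m$. The main example is that of \emph{power rates}:
\begin{equation}\label{power}
\lambda(x)\sim Px^l,\qquad \mu(x)\sim Qx^m,\qquad P,Q>0 .
\end{equation}
For a scaling function $\varphi(T)\to\infty$ we consider, as $T\to\infty$, the processes
$$\xi_T(t)=\frac{\xi(tT)}{\varphi(T)},\qquad 0\le t\le1 .$$
There is no explosion if $r<1$ (the process is recurrent) or if $\liminf\lambda(x)/x<\infty$ (then $\sum1/\lambda(x)=\infty$). In other cases, probabilities and expectations involving $\xi_T$ are restricted to the event of no explosion up to time $T$.

We use three metric spaces. The first is $\LL=L_1[0,1]$ with $\rho(f,g)=\int_0^1|f-g|\,dt$. The other two are built on the set $\DD\subset\LL$ of c\`adl\`ag functions that are left-continuous at $1$. Extend $f\in\DD$ by zero to $[-1,0)$, and let $\Gamma_f$ be its graph with the jumps filled in by vertical segments. The plane carries the maximum norm. The \emph{Borovkov metric} $\rho_B(f,g)$ is the Hausdorff distance between the parts of $\Gamma_f$ and $\Gamma_g$ over $[0,1]$; cf.\ \cite{BM}. The metric $d(f,g)$ is the Skorokhod $M_1$ distance between the extended functions, that is, the infimum of the uniform distances between continuous monotone parametrizations of $\Gamma_f$ and $\Gamma_g$. The device of allowing a jump at time $0$ is taken from \cite{PW}.

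We have $\rho_B\le d$, and $d$ is bounded by the Skorokhod $J_1$ distance, hence by the uniform distance \cite[Ch.~12]{W}. Convergence in $\rho_B$ implies bounded convergence almost everywhere, and so convergence in $\rho$.

Below, $\mathbb X$ is a metric space, $\psi=\psi(T)\to\infty$ is a normalizing function, $I:\mathbb X\to[0,\infty]$ is a functional, and $I(\mathbb B)=\inf_{\mathbb B}I$, with $\inf\varnothing=\infty$.

\begin{definition}
The family $\xi_T$ satisfies the local large deviation principle {\rm(LLDP)} in $\mathbb X$ if, for every $f\in\mathbb X$, the open balls $\mathbb U_\eps(f)$ obey
$$\lim_{\eps\to0}\limsup_{T\to\infty}\frac{\ln\PP(\xi_T\in\mathbb U_\eps(f))}{\psi}
=\lim_{\eps\to0}\liminf_{T\to\infty}\frac{\ln\PP(\xi_T\in\mathbb U_\eps(f))}{\psi}=-I(f).$$
\end{definition}

\begin{definition}\label{dLDP}
It satisfies the large deviation principle {\rm(LDP)} in $\mathbb X$ if, for all Borel sets $\mathbb B$,
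$$-I({\rm int}\,\mathbb B)\le\liminf_{T\to\infty}\frac{\ln\PP(\xi_T\in\mathbb B)}{\psi}
\le\limsup_{T\to\infty}\frac{\ln\PP(\xi_T\in\mathbb B)}{\psi}\le-I({\rm cl}\,\mathbb B).$$
\end{definition}

\begin{definition}
It is exponentially tight {\rm(ET)} if for each $c>0$ some compact $\mathbb K$ has $\limsup\psi^{-1}\ln\PP(\xi_T\notin\mathbb K)\le-c$. The functional $I$ is good if all sets $\{I\le c\}$, $c<\infty$, are compact.
\end{definition}

For power rates with $(l,P)\ne(m,Q)$ and $\varphi(T)=T$, an LLDP at continuous functions with $f(0)=0$ and $f>0$ on $(0,1]$ was proved in \cite{VLSY}, in the uniform metric. In \cite{LSVY20} it was extended to regularly varying rates with $l\ne m$, for scalings with $\varphi\ln\varphi=o(T\eta(\varphi))$. The work closest to ours is \cite{LSVY}. It proves an LDP in $(\LL,\rho)$ for power rates with $l<m=1$, provided that $\ln\varphi(T)/T$ has a limit in $(0,\infty]$.

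The authors of \cite{LSVY} expect their theorem to hold in the Borovkov metric, and they mention, without formulas, three regimes for $m<1$. For $m=1$ with subexponential $\varphi$, where the family is not ET, and for $m>1$, they state that only a local principle is available. We confirm the first two expectations. In the last two situations we show that the LDP of Definition \ref{dLDP} does hold; what is lost is only the goodness of the functional.

Section 2 states the main result, Theorem \ref{main}, and three lemmas. Section 3 contains the proofs. Section 4 discusses sharpness and the remaining questions, and Section 5 collects auxiliary facts.

\section{Notation, the main result}

For $f\in\DD$, the positive and negative variations are
$$V^\pm(f)=\sup\sum_{i=1}^j\bigl(f(t_i)-f(t_{i-1})\bigr)^\pm,\qquad -1=t_0<t_1<\dots<t_j\le1 .$$
Thus the initial jump from $0$ to $f(0)$ is counted. For $f\in\LL$ put $V^\pm(f)=\sup_jV^\pm(\Pi_jf)$, where $\Pi_jf\in\DD$ is obtained by averaging $f$ over the dyadic intervals of length $2^{-j}$. The two definitions agree on $\DD$ (Lemma \ref{var}). In this notation the main theorem of \cite{LSVY} reads as follows.

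\begin{theorem}[\cite{LSVY}]\label{old}
Let \eqref{power} hold with $l<m=1$, and let $\ln\varphi(T)/T\to k\in(0,\infty]$. Then the {\rm LDP} holds in $(\LL,\rho)$ with $\psi=\varphi\ln\varphi$ and the good functional equal to $(1-l)V^+(f)+\frac Qk\int_0^1f\,dt$ for $f\ge0$ and to $\infty$ otherwise.
\end{theorem}

From now on we write
$$n=\varphi(T),\qquad a=\frac{T\lambda(n)}n,\qquad b=\frac{T\mu(n)}n .$$
We require of the normalizing function that $\psi/n\to\infty$ and that the following limits exist and are finite:
\begin{equation}\label{N}
\alpha=\lim\frac{n\ln^+(1/a)}\psi,\quad
\beta=\lim\frac{n\ln^+(1/b)}\psi,\quad
A=\lim\frac{na}\psi,\quad B=\lim\frac{nb}\psi .
\end{equation}
Such a function $\psi$ is called \emph{admissible}. Put $\kappa=(\sqrt A-\sqrt B)^2$ and, with $0\cdot\infty=0$,
\begin{equation}\label{I}
I(f)=\begin{cases}\displaystyle\alpha V^+(f)+\beta V^-(f)+\kappa\int_0^1f^\gamma(t)\,dt,&f\ge0,\\ \infty,&\text{otherwise.}\end{cases}
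\end{equation}

Two further conditions appear in the theorem. Both hold automatically for power rates. Let
$$W(x)=\sum_{y=1}^x\ln\frac{\mu(y)}{\lambda(y-1)},\qquad x\in\mathbb Z^+ .$$
The first condition is that, for every $C>0$,
\begin{equation}\label{R}
\liminf_{T\to\infty}\ \inf\Bigl\{\frac{\mu(x)/x^m}{\mu(n)/n^m}:\ x\ge n,\ W(x)\le C\psi\Bigr\}\ge1 .
\end{equation}
The second concerns only $l=1$: for some constant $C$,
\begin{equation}\label{lin}
\lambda(x)/x\le C\lambda(y)/y\qquad\text{whenever }1\le y\le x\le y^2 .
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{RV}, let $\psi$ be admissible, and define $I$ by \eqref{I}.

{\rm1)} The {\rm LLDP} holds in each of the spaces $(\LL,\rho)$, $(\DD,\rho_B)$, $(\DD,d)$.

{\rm2)} The family $\xi_T$ is {\rm ET} in $(\LL,\rho)$ if and only if $\alpha>0$. In this case $I$ is good on $(\LL,\rho)$ and the {\rm LDP} holds.

{\rm3)} Let $\alpha=0$.
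\begin{itemize}
\item[\rm a)] If $A<B$, the {\rm LDP} holds if and only if \eqref{R} is satisfied.
\item[\rm b)] If $A=B$, the {\rm LDP} holds. Here, when $l=1$ and $\beta>0$, we assume \eqref{lin}.
\item[\rm c)] If $A>B$ and $\xi$ does not explode, the {\rm LDP} fails.
\end{itemize}
Wherever the {\rm LDP} is asserted, it holds in all three spaces, and the upper bound holds with $I(\mathbb B)$ in place of $I({\rm cl}\,\mathbb B)$. Wherever it fails, it fails in all three spaces, for this $\psi$ and any functional.
\end{theorem}

Substituting \eqref{power} into \eqref{N} gives the following statement.

\begin{corollary}\label{cor}
For a non-exploding process with power rates and an admissible $\psi$, the {\rm LDP} holds if and only if $A\le B$. In particular, it holds in all three spaces in the cases below, where $I$ is given for $f\ge0$.

{\rm1)} If $l<m$ and $T\varphi^{m-1}/\ln\varphi\to\infty$, then
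$$\psi=T\varphi^m,\qquad I(f)=Q\int_0^1f^m\,dt .$$
This covers every $\varphi$ when $m>1$ and every subexponential $\varphi$ when $m=1$.

{\rm2)} If $l<m$, $T\varphi^{m-1}/\ln\varphi\to\omega\in[0,\infty)$ and $\ln T/\ln\varphi\to\tau$, then $\tau\le1-m$ and
$$\psi=\varphi\ln\varphi,\qquad I(f)=(1-l-\tau)V^+(f)+(1-m-\tau)V^-(f)+Q\omega\int_0^1f^m\,dt .$$

{\rm3)} If $l=m$, $P<Q$ and $T\varphi^{m-1}\to\infty$, then
$$\psi=T\varphi^m,\qquad I(f)=(\sqrt Q-\sqrt P)^2\int_0^1f^m\,dt .$$

{\rm4)} If $l=m$ and $T\varphi^{m-1}\to0$, then $\psi=\varphi\ln(\varphi^{1-m}/T)$ and $I=V^++V^-$.
\end{corollary}

Theorem \ref{old} is the $\LL$-part of case 2) for $m=1$, where $\tau=0$ and $\omega=1/k$.

We comment on the scope of \eqref{N}. All our statements and proofs are valid along sequences $T\to\infty$. Consider
$$\psi_0=n\bigl(\ln^+(1/a)+\ln^+(1/b)+a+b\bigr).$$
Every sequence has a subsequence along which either $\psi_0$ is admissible, with $\alpha+\beta+A+B=1$, or $a$ and $b$ have positive finite limits. The second alternative requires $l=m\le1$. It is the classical density-dependent scaling, and we treat it for completeness in Proposition \ref{class}. So no scaling is left out.

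Instead of exponential tightness, we use the estimate
\begin{equation}\label{exact}
\limsup_{T\to\infty}\frac1\psi\ln\PP\bigl(I(\xi_T)\ge c\bigr)\le-c\qquad\text{for all }c>0,
\end{equation}
in which the functional is evaluated on the trajectory itself. Since $\xi_T\in\mathbb B$ implies $I(\xi_T)\ge I(\mathbb B)$, it gives the upper bound for all Borel sets, whatever the topology.

As in \cite{MPY,VLSY,LSVY}, we start from the density of a path on $[0,t]$ with respect to Lebesgue measure on its jump times. It equals the product of the rates of the jumps, multiplied by $\exp\{-\int_0^t\eta(\xi(s))ds\}$. We need two standard consequences.

\begin{lemma}\label{dens}
{\rm(i)} Let $p,q:\mathbb Z^+\to\mathbb R$ and $H=\lambda(e^p-1)+\mu(e^q-1)$. Let $\Sigma$ be the sum, over the jumps of $\xi$ in $[0,T]$, of $p(x)$ for a jump $x\to x+1$ and of $q(x)$ for a jump $x\to x-1$. Then
$$\mathbf E\exp\Bigl\{\Sigma-\int_0^TH(\xi(t))\,dt\Bigr\}\le1 .$$

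{\rm(ii)} Started from $x$, the process makes in time $t$ exactly $j$ jumps, all upward, with probability at least
$$(t/j)^j\,\lambda(x)\cdots\lambda(x+j-1)\,e^{-t\max\eta},$$
where the maximum is over the visited states. The same holds for downward jumps, with the product $\mu(x)\cdots\mu(x-j+1)$.
\end{lemma}

Indeed, the exponential in (i) is the ratio of the path densities for the rates $(\lambda e^p,\mu e^q)$ and $(\lambda,\mu)$. For (ii), integrate over the jump times and use $j!\le j^j$.

For $M\ge1$, let $\chi_M$ equal $1$ on $[0,M]$, vanish on $[M+1,\infty)$, and be linear in between. Put $\Phi_M(y)=\int_0^y\chi_M$ and
$$I_M(f)=\alpha V^+(\Phi_M\circ f)+\beta V^-(\Phi_M\circ f)+\kappa\int_0^1\chi_M(f)f^\gamma dt,\qquad f\ge0,$$
with $I_M(f)=\infty$ for other $f$. The next two lemmas assume \eqref{RV} and an admissible $\psi$.

\begin{lemma}\label{up}
For all $M\ge1$ and $c>0$,
$$\limsup_{T\to\infty}\psi^{-1}\ln\PP\bigl(I_M(\xi_T)\ge c\bigr)\le-c .$$
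\end{lemma}

\begin{lemma}\label{low}
For all $f\in\LL$ and $\eps>0$,
$$\liminf_{T\to\infty}\psi^{-1}\ln\PP\bigl(\rho(\xi_T,f)<\eps\bigr)\ge-I(f).$$
For $f\in\DD$, the same is true with $d$ in place of $\rho$.
\end{lemma}

\section{Proof of Theorem \ref{main} and Lemmas \ref{up}, \ref{low}}

We shall use the function
$$\Lambda(s)=A(1-e^s)+B(1-e^{-s}),\qquad\text{for which}\quad\sup_{s\in\mathbb R}\Lambda(s)=\kappa .$$
For $j\ge2$, let $g_j\in\DD$ equal $1$ plus the $j$-th binary digit of $t$ for $t<1$. Then $\int_0^{1/2}|g_i-g_j|\,dt=1/4$ for $i\ne j$. For $y,t>0$, the set
$$\FF(y,t)=\{f\in\LL:\ {\rm Leb}\{f\ge y\}\ge t\}$$
is closed by Fatou's lemma, and $I\ge\kappa ty^\gamma$ on it. Finally,
\begin{equation}\label{beta}
\beta>0\quad\text{implies}\quad B=0,\quad\psi=O(n\ln n),\quad\gamma\le1 .
\end{equation}
Indeed, in this case $b\to0$ and $\beta\psi\sim n\ln(1/b)=O(n\ln n)$, while $T\eta(n)=O(\psi)$.

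\medskip\noindent{\sc Proof of Theorem \ref{main}.}
\emph{Assertion} 1). Lemma \ref{low} gives the local lower bound, and hence the lower bound for open sets, in all three spaces. Let $0<c<I(f)$. By Lemma \ref{var}, for some $M$ the set $\{I_M>c\}$ is a $\rho$-open neighborhood of $f$. Lemma \ref{up} now gives the local upper bound in $\rho$, and therefore in the two stronger metrics.

To prove an LDP it thus suffices to prove \eqref{exact}. To disprove it, it suffices to find a closed set $\FF\subset\LL$ with
\begin{equation}\label{bad}
\limsup_{T\to\infty}\psi^{-1}\ln\PP(\xi_T\in\FF)>-I(\FF).
\end{equation}
Indeed, $\FF\cap\DD$ is closed for $\rho_B$ and $d$. Moreover, by 1), any functional satisfying the LDP lower bound is at least $I$, so it violates the upper bound on this set.

\smallskip
\emph{Assertion} 2). Let $\alpha>0$. Then $a\to0$, so there is no explosion. If $\sup\xi_T\le M$, then $I_M(\xi_T)=I(\xi_T)$; otherwise $I_M(\xi_T)\ge\alpha M$. Hence Lemma \ref{up} with $M\ge c/\alpha$ gives \eqref{exact}. The sets $\{I\le c\}$ are compact in $\LL$ by Lemma \ref{var}, so ET follows too.

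Conversely, ET and the lower bound for open sets force every set $\{I\le c\}$ to lie in a compact. This is false when $\alpha=0$. If $\beta=0$, then $I(g_j)\le2^\gamma\kappa$. If $\beta>0$, then $I(j\mathbf 1_{[1-1/j,1]})\le\kappa$ by \eqref{beta}. Neither sequence has a convergent subsequence in $\LL$.

\smallskip
\emph{Assertion} 3a), \emph{sufficiency}. Here $b\to\infty$, $\beta=0$, $r=A/B<1$ and $\gamma=m$, so $I(f)=\kappa\int_0^1 f^mdt$ for $f\ge0$. The increments of $W$ tend to $\ln(1/r)\in(0,\infty]$. Thus $W$ is eventually increasing, and $x=O(W(x))$.

Fix $c>0$ and $\theta\in(0,1)$. Let $X$ be the largest integer with $W(X)\le c\psi$; then $X=O(\psi)$. The measure $e^{-W}$ is reversible and $W(0)=0$, so $\PP(\xi(t)=x)\le e^{-W(x)}$. Counting the jumps $X\to X+1$ and using $T=o(\psi)$ (Lemma \ref{rv}), we get
\begin{equation}\label{max}
\PP\Bigl(\max_{t\le T}\xi(t)>X\Bigr)\le T\lambda(X)e^{-W(X)}=T\mu(X+1)e^{-W(X+1)}\le e^{-c\psi+o(\psi)} .
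\end{equation}

Choose $s>0$ with $\Lambda(s)>\theta\kappa$, and apply Lemma \ref{dens}(i) with $p\equiv s$, $q\equiv-s$. Then $\Sigma=s\xi(T)\ge0$. Since $-H(x)/\mu(x)\to\Lambda(s)/B$, there is a constant $C$ with $-H\ge\theta\kappa\mu/B-C$ everywhere. Use Lemma \ref{rv}(i) for $x\le n$ and \eqref{R} for $n\le x\le X$. They give
$$T\mu(x)\ge\theta B\psi\,(x/n)^m-o(\psi)\qquad\text{uniformly in }x\le X .$$
So $-\int_0^TH(\xi)dt\ge\theta^2\psi I(\xi_T)-o(\psi)$ on the event $\{\max_{t\le T}\xi(t)\le X\}$. By Markov's inequality and \eqref{max},
$$\PP(I(\xi_T)\ge c)\le e^{-\theta^2c\psi+o(\psi)} .$$
Letting $\theta\to1$ proves \eqref{exact}.

\smallskip
\emph{Assertion} 3a), \emph{necessity}. Suppose that \eqref{R} fails. Then there are $C_0>0$, $\theta\in(0,1)$ and, along a sequence $T\to\infty$, integers $z=z(T)\ge n$ such that
$$W(z)\le C_0\psi,\qquad\mu(z)\le\theta\mu(n)(z/n)^m .$$
We have $z=O(\psi)$, and $z/n\to\infty$ by the uniform convergence theorem. Fix $c>0$ and put $t_*=c(n/z)^m$, so that $t_*\to0$. Fix $\theta'\in(\theta,1)$ and an integer $K$ with $\theta(\kappa+2\sqrt{AB}/K)<\theta'\kappa$. The sets
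$$\mathbb G_j=\Bigl\{f\in\LL:\ \int_0^{1/2}|f-g_j|\,dt\le\frac1{16}\Bigr\},\qquad j\ge2,$$
are closed and lie at mutual distance at least $1/8$. For fixed $j$ and large $T$ in our sequence, we let the process go through three stages.

First, require that $\xi_T\in\mathbb G_j$ and $1/2\le\xi_T(1/2)\le3$. This event depends only on the path up to time $T/2$, and it occurs when $d(\xi_T,g_j)$ is small. By Lemma \ref{low}, its probability is at least $e^{-(2^m\kappa+1)\psi}$.

Second, let $x_*\in\{z+1,\dots,z+K\}$ be the state given by Lemma \ref{hold} for the duration $t_*T$. Require that after time $T/2$ all jumps are upward until $x_*$ is reached. Since $\eta(x)/\lambda(x)\le C\mu(x)/\lambda(x-1)$ for $x\ge1$, this has probability at least
$$\prod_{x=1}^{z+K}\frac{\lambda(x)}{\eta(x)}\ge C^{-z-K}e^{-W(z+K)}\ge e^{-C_1\psi},$$
where $C_1$ does not depend on $c$ or $j$. We used $W(z+K)=W(z)+O(\ln z)$. By \eqref{potter} and $T\eta(n)\asymp\psi$, the conditional mean duration of the climb is at most
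$$\sum_{n/2\le x\le Mn}\frac1{\eta(x)}+\sum_{Mn<x\le z+K}\frac1{\eta(x)}\le C'T\Bigl(\frac{Mn}\psi+M^{-m/2}\Bigr)$$
for every $M\ge1$, with $C'$ independent of $M$. It is therefore $o(T)$, and the climb ends before time $3T/4$ with conditional probability at least $1/2$.

Third, require that the process then stays in $\{z+1,\dots,z+K\}$ for time $t_*T$. In the notation of Lemma \ref{hold}, $D_K(z)\sim\mu(z)(\kappa+2\sqrt{AB}/K)/B$. Also $t_*T\mu(z)\le c\theta T\mu(n)\sim c\theta B\psi$. So this stage has probability at least $e^{-\theta'c\kappa\psi}$.

By the strong Markov property,
$$\PP\bigl(\xi_T\in\mathbb G_j\cap\FF(z/n,t_*)\bigr)\ge e^{-(C_2+\theta'c\kappa)\psi},$$
where $C_2$ does not depend on $c$ or $j$. For each $j$ choose $T_j\ge j$ for which this holds, and let $\FF$ be the union of the corresponding sets $\mathbb G_j\cap\FF(z/n,t_*)$. It is closed, because its pieces are closed and uniformly separated. Also $I(\FF)\ge c\kappa$. For $c$ so large that $C_2+\theta'c\kappa<c\kappa$, we obtain \eqref{bad}.

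\smallskip
\emph{Assertion} 3b). Now $I(\xi_T)=\beta N^-/n$, where $N^-$ is the number of downward jumps in $[0,T]$. If $\beta=0$, then \eqref{exact} is trivial. Let $\beta>0$. By \eqref{beta}, $A=B=0$, $l\le1$ and $\psi/n=O(\ln n)$. Note that \eqref{lin} follows from \eqref{potter} if $l<1$. By \eqref{lin} and the bound $\max_{x\le n}\eta(x)=O(\eta(n))$,
$$T\lambda(x)\le\sigma(n+x)\quad\text{for }x\le n^2,\qquad\text{where }\sigma=C(a+b)=o(\psi/n).$$
Put $M=e^\sigma(\psi/n)^2$. Then $\ln M=o(\psi/n)$, and so $M\le n$ for large $T$. Lemma \ref{yule} shows that $\PP(\sup\xi_T>M)\le2^{n+1}e^{-\psi^2/(2n)}$, which is eventually smaller than any $e^{-c\psi}$.

Let $\mu^*=\max_{x\le Mn}\mu(x)$ and $v=\ln^+(n/(T\mu^*))$. By Lemma \ref{rv}(iii) and \eqref{potter}, $\ln(\mu^*/\mu(n))=o(\psi/n)$. Hence $nv/\psi\to\beta$. In Lemma \ref{dens}(i) take $p\equiv0$ and $q\equiv v$. Then $TH(x)\le n$ for $x\le Mn$, and
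$$\PP\bigl(\beta N^-\ge cn,\ \sup\xi_T\le M\bigr)\le e^{n-cnv/\beta}=e^{-c\psi+o(\psi)} .$$
This proves \eqref{exact}.

\smallskip
\emph{Assertion} 3c). Here $r>1$, $a\to\infty$ and $\kappa>0$. If $\rho(\xi_T,1)<1/4$, then $\xi$ hits $\lceil n/2\rceil$ by time $T/2$. By Lemma \ref{low}, it does so with probability at least $e^{-\kappa\psi-o(\psi)}$.

Restart the process at this hitting time and fix $M$. While the jump chain is above $n/4$, its steps can be coupled to dominate those of a simple random walk with a fixed positive drift. By the strong law of large numbers, there is a constant $C_M$ such that, with probability tending to one, the chain always stays above $n/4$ and stays above $Mn$ after $\lceil C_Mn\rceil$ steps. Given such a chain, the mean duration of these steps is $O(n/\eta(n))=O(T/a)=o(T)$, by \eqref{potter}. As there is no explosion,
$$\liminf_{T\to\infty}\psi^{-1}\ln\PP\bigl(\xi_T\in\FF(M,1/4)\bigr)\ge-\kappa .$$
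But $I(\FF(M,1/4))\ge\kappa M^\gamma/4$, so \eqref{bad} holds for large $M$. \hfill$\Box$

\medskip\noindent{\sc Proof of Lemma \ref{up}.}
Write $\chi=\chi_M$, $\Phi=\Phi_M$ and
$$w(x)=n\bigl[\Phi((x+1)/n)-\Phi(x/n)\bigr]\in[0,1],\qquad w(-1)=1 .$$
Both $w(x)$ and $w(x-1)$ differ from $\chi(x/n)$ by at most $1/n$, and both vanish for $x>(M+2)n$. Let $\lambda^*,\mu^*$ be the maxima of the rates over $x\le(M+2)n$, and put
$$u=\ln^+\frac n{T\lambda^*},\qquad v=\ln^+\frac n{T\mu^*}.$$
By Lemma \ref{rv}(iii), $nu/\psi\to\alpha$ and $nv/\psi\to\beta$. Also $T\lambda^*(e^u-1)\le n$ and $T\mu^*(e^v-1)\le n$.

Fix $\theta\in(0,1)$ and $s\in\mathbb R$ with $\Lambda(s)\ge\theta\kappa$. In Lemma \ref{dens}(i) take
$$p(x)=(u+s)w(x),\qquad q(x)=(v-s)w(x-1).$$
The terms containing $s$ telescope, so
$$\Sigma=nuV^+(\Phi\circ\xi_T)+nvV^-(\Phi\circ\xi_T)+sn\Phi(\xi_T(1)).$$
The last term is $O(n)=o(\psi)$. For $w\in[0,1]$, convexity gives
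$$e^{(u+s)w}-1=(e^{sw}-1)+e^{sw}(e^{uw}-1)\le w(e^s-1)+e^{|s|}(e^u-1),$$
and similarly with $(v,-s)$ in place of $(u,s)$. Hence, by Lemma \ref{rv}(i), uniformly in $x\in\mathbb Z^+$,
\begin{align*}
TH(x)&\le w(x)T\lambda(x)(e^s-1)+w(x-1)T\mu(x)(e^{-s}-1)+2e^{|s|}n\\
&=-\psi\Lambda(s)\chi(x/n)(x/n)^\gamma+o(\psi).
\end{align*}
For large $T$ we have $nu\ge\theta\alpha\psi$ and $nv\ge\theta\beta\psi$. Lemma \ref{dens}(i) therefore yields
$$\mathbf E\exp\{\theta\psi I_M(\xi_T)\}\le e^{o(\psi)} .$$
It remains to apply Markov's inequality and let $\theta\to1$. \hfill$\Box$

\medskip\noindent{\sc Proof of Lemma \ref{low}.}
By Lemma \ref{var}(iii), it suffices to prove the bound in the metric $d$ for a positive step function $g$. Let $g=y_i>0$ on $[t_{i-1},t_i)$, where $0=t_0<\dots<t_J=1$. Put $y_0=0$. We may assume that $y_i\ne y_{i-1}$.

Fix an integer $K\ge1$ and $0<\delta<\min_i(t_i-t_{i-1})$. Let
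$$Z_i=\{\lfloor ny_i\rfloor+1,\dots,\lfloor ny_i\rfloor+K\},$$
and let $x_i\in Z_i$ be given by Lemma \ref{hold} for the duration $(t_i-t_{i-1}-\delta)T$. Put $x_0=0$. Consider the event $E$ that, for each $i=1,\dots,J$, the process $\xi$
\begin{itemize}
\item moves monotonically from $x_{i-1}$ to $x_i$ during $[t_{i-1}T,(t_{i-1}+\delta)T]$;
\item then stays in $Z_i$ until time $t_iT$, and is at $x_i$ at that time.
\end{itemize}

On $E$, the path $\xi_T$ is within uniform distance $K/n$ of a function $\tilde g$ that passes monotonically from $y_{i-1}$ to $y_i$ on $[t_{i-1},t_{i-1}+\delta]$ and equals $g$ elsewhere. Take the piecewise linear time change that fixes every $t_i$ and collapses each of these intervals to its left end. It turns a parametrization of $\Gamma_{\tilde g}$ into one of $\Gamma_g$, and moves points by at most $\delta$. So $d(\xi_T,g)\le\delta+K/n$ on $E$.

The $i$-th move has $j=n|y_i-y_{i-1}|+O(1)$ steps. Suppose that it is upward. By Lemma \ref{dens}(ii) and Lemma \ref{rv}(i),(ii), the logarithm of its probability is at least
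$$j\ln\frac{\delta na}j-O(n)-C\delta\psi\ \ge\ -\bigl(\alpha|y_i-y_{i-1}|+C\delta+o(1)\bigr)\psi,$$
where $C$ does not depend on $\delta$ or $K$. For a downward move, $a$ and $\alpha$ are replaced by $b$ and $\beta$. For the stay in $Z_i$ we use Lemma \ref{hold}. By Lemma \ref{rv}(i),
$$TD_K(\lfloor ny_i\rfloor)/\psi\to\bigl(\kappa+2\sqrt{AB}/K\bigr)y_i^\gamma .$$
The Markov property now gives
$$\liminf_{T\to\infty}\frac{\ln\PP(E)}\psi\ge-I(g)-CJ\delta-\frac{2\sqrt{AB}}K\int_0^1g^\gamma dt .$$
Let $\delta\to0$ and $K\to\infty$. \hfill$\Box$

\section{Discussion}

The metric $d$ in Theorem \ref{main} cannot be replaced by the usual Skorokhod metric. A similar contrast between the two topologies is known for random walks with Weibull increments \cite{BBRZ}.

\begin{proposition}
Under \eqref{RV}, for an admissible $\psi$, the {\rm LDP} in $(\DD,J_1)$ holds with no functional.
\end{proposition}

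\noindent{\sc Proof.} The size of the largest jump is $J_1$-continuous, and the jumps of $\xi_T$ have size $1/n$. So a functional satisfying the lower bound is infinite at every discontinuous function.

Let $g=\mathbf 1_{[1/2,1]}$. By Lemma \ref{low}, there are $T_j\to\infty$ with
$$\PP\bigl(\rho(\xi_{T_j},g)<1/j\bigr)\ge e^{-(I(g)+1)\psi(T_j)} .$$
For $j\ge3$, let $\FF_j$ consist of the functions $f\in\DD$ with values in $\mathbb Z/\varphi(T_j)$, jumps of size at most $1/\varphi(T_j)$, and $\rho(f,g)\le1/j$. Each $\FF_j$ is closed. Their union is closed too, since a limit of functions from $\FF_j$ with $j\to\infty$ would be continuous and equal to $g$ almost everywhere. The union contains no continuous function, because such a function would be constant. Its probability is at least $e^{-(I(g)+1)\psi}$ along $T_j$, which contradicts the upper bound. \hfill$\Box$

\medskip
Condition \eqref{R} says that tall narrow peaks are not cheaper than $I$ predicts. The LLDP does not detect this. For example, let $\lambda\equiv1$, $\varphi(T)=T$ and $\psi=T\mu(T)$. For both $\mu(x)=x\ln(e+x)$ and $\mu(x)=x/\ln(e+x)$, the LLDP holds with $I(f)=\int_0^1f\,dt$. In the first case the LDP holds. In the second it fails, because at $x=\lceil T^{3/2}\rceil$ we have $W(x)=o(\psi)$, while the ratio in \eqref{R} tends to $2/3$.

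For power rates with $l<m=1$ and subexponential $\varphi$, goodness can be recovered in a weaker topology. The measures $\xi_T(t)dt$ satisfy the LDP in the space of finite positive measures on $[0,1]$ with weak convergence, with $\psi=T\varphi$ and the good functional $\nu\mapsto Q\nu([0,1])$. The upper bound and ET follow from \eqref{exact}. The lower bound follows from Lemma \ref{low}, because this functional is continuous and absolutely continuous measures are dense.

Two questions are not settled here. We do not know the exact condition that should replace \eqref{lin} in assertion 3b); this matters only for $l=1$ and rates that are not of power type. Also, if $r=1$ and $a\to\infty$, then $I$ vanishes on all nonnegative functions. The LDP is then degenerate, and we do not study the smaller normalizations relevant to this critical case.

\section{Appendix}

Let $R$ be one of $\lambda,\mu,\eta$, and let $\varrho$ be its index ($l$, $m$ or $\gamma$). We use two standard facts \cite[Theorems 1.5.2 and 1.5.6]{BGT}. The uniform convergence theorem states that $R(ny)/R(n)\to y^\varrho$ uniformly on compact subsets of $(0,\infty)$, and on bounded subsets of $[0,\infty)$ if $\varrho>0$. Potter's bound states that, for every $\delta>0$,
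\begin{equation}\label{potter}
R(x)/R(y)\le C_\delta\max\{(x/y)^{\varrho+\delta},(x/y)^{\varrho-\delta}\},\qquad x,y\ge1 .
\end{equation}

\begin{lemma}\label{rv}
Let $\psi$ be admissible and $M\ge1$ be fixed. Then $T=o(\psi)$, and

{\rm(i)} $T\lambda(ny)/\psi\to Ay^\gamma$ uniformly in $y\in[0,M]$;

{\rm(ii)} $\sum_{0\le x\le Mn}|\ln(\lambda(x)/\lambda(n))|=O(n)$;

{\rm(iii)} $\ln\bigl(\max_{x\le Mn}\lambda(x)/\lambda(n)\bigr)=o(\psi/n)$.

\noindent The same holds for $\mu$, with $B$ in {\rm(i)} and with $x=0$ omitted in {\rm(ii)}.
\end{lemma}

\noindent{\sc Proof.} We have $T\eta(n)=O(\psi)$ and $\eta(n)\to\infty$, so $T=o(\psi)$. We argue for $\lambda$; the case of $\mu$ is symmetric.

If $l=\gamma$, then (i) is the uniform convergence theorem. If $l<\gamma=m$, then $A=0$ and $\lambda\le\eps\mu+C_\eps$ for every $\eps>0$, which again gives (i).

By \eqref{potter}, the terms in (ii) with $x\ge1$ are at most $C(1+|\ln(x/n)|)$. The term $x=0$ is $O(\ln n)$. This proves (ii).

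The logarithm in (iii) is bounded if $l>0$. If $l=0$, it is $o(\ln n)$ by \eqref{potter}. In this case $m>0$, and $m\ln n\sim|\ln(b/a)|\le\psi_0/n=O(\psi/n)$. \hfill$\Box$

\begin{lemma}\label{var}
{\rm(i)} The two definitions of $V^\pm$ agree on $\DD$.

{\rm(ii)} The functionals $I$ and $I_M$ are lower semicontinuous on $\LL$, and $\liminf_{M\to\infty}I_M\ge I$. If $\alpha>0$, then $I$ is good on $\LL$.

{\rm(iii)} If $I(f)<\infty$, there are positive step functions $f_j$ with $\rho(f_j,f)\to0$ and $\limsup I(f_j)\le I(f)$. For $f\in\DD$ they can be chosen to converge uniformly.
\end{lemma}

\noindent{\sc Proof.} (i) Use the first definition. The vector of values of $\Pi_jf$ is the average, over $s\in[0,2^{-j})$, of the vectors $(f(s+i2^{-j}))_{0\le i<2^j}$. Convexity gives $V^\pm(\Pi_jf)\le V^\pm(f)$. Conversely, the supremum defining $V^\pm(f)$ may be restricted to continuity points, and $\Pi_jf\to f$ at such points.

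(ii) The functionals $V^\pm$ are suprema of continuous functionals on $\LL$. The cone $\{f\ge0\}$ is closed, and $f\mapsto\Phi_M\circ f$ is continuous on it. The integral terms are lower semicontinuous by Fatou's lemma. As $M\to\infty$, we have $\Phi_M\circ f\to f$ in $\LL$ and $\chi_M\uparrow1$, so $\liminf I_M\ge I$.

If $\alpha>0$ and $I(f)\le c$, then all $\Pi_jf$ are bounded by $c/\alpha$ and have variation at most $2c/\alpha$. Such functions form a relatively compact set in $\LL$ by Helly's theorem, and $f$ lies in its closure.

(iii) Take $f_j=\Pi_jf+1/j$. Then $V^\pm(f_j)\le V^\pm(f)+1/j$. If $\kappa>0$, then $f_j\to f$ in $L_{\max(\gamma,1)}$, so $\int f_j^\gamma\to\int f^\gamma$. For $f\in\DD$, choose instead a partition such that $f$ oscillates by less than $1/j$ on each $[t_{i-1},t_i)$, and put $f_j=f(t_{i-1})+1/j$ there. \hfill$\Box$

\medskip
The next lemma uses the classical symmetrization of a birth-death generator.

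\begin{lemma}\label{hold}
For integers $z\ge0$ and $K\ge1$, let $Z=\{z+1,\dots,z+K\}$ and
$$D_K(z)=\frac1K\Bigl(\sum_{x=z+1}^{z+K}\eta(x)-2\sum_{x=z+1}^{z+K-1}\sqrt{\lambda(x)\mu(x+1)}\Bigr).$$
For every $t>0$ there is $x\in Z$ such that the process started from $x$ stays in $Z$ during $[0,t]$ and is at $x$ at time $t$ with probability at least $K^{-1}e^{-tD_K(z)}$.
\end{lemma}

\noindent{\sc Proof.} These probabilities are the diagonal entries of $e^{tG}$, where $G$ is the generator killed outside $Z$. The matrix $G$ is similar to the symmetric tridiagonal matrix with entries $-\eta(x)$ on the diagonal and $\sqrt{\lambda(x)\mu(x+1)}$ next to it. Testing this matrix on a constant vector shows that its largest eigenvalue is at least $-D_K(z)$. All eigenvalues are real, so ${\rm tr}\,e^{tG}\ge e^{-tD_K(z)}$. \hfill$\Box$

\begin{lemma}\label{yule}
If $T\lambda(x)\le\sigma(n+x)$ for all $x\le Mn$, then
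$$\PP(\sup\xi_T>M)\le2^{n+1}\exp\{-Mne^{-\sigma}/2\}.$$
\end{lemma}

\noindent{\sc Proof.} Until $\xi$ exceeds $Mn$, the number of its upward jumps plus $\lceil n\rceil$ is dominated by a Yule process with individual rate $\sigma/T$ started from $\lceil n\rceil$. At time $T$ the latter is a sum of $\lceil n\rceil$ independent geometric variables with mean $e^\sigma$. The generating function of each equals $2$ at the point $(1-e^{-\sigma}/2)^{-1}$. Apply Markov's inequality. \hfill$\Box$

\medskip
It remains to treat the density-dependent scaling. The answer has the usual form, and we claim no novelty for it; see \cite{AAPR} for general results on vanishing rates with Lipschitz limits. Our limiting rates need not be Lipschitz, so we include a proof. Given $A,B>0$, define $\Lambda$ and $\kappa$ as before, and put $L(z,v)=\sup_s\{sv+z\Lambda(s)\}$.

We rely on the following classical theorem (\cite[Theorem 5.1]{SW}; see also \cite[Ch.~5]{FW}). Let $h$ be a Lipschitz function on $\mathbb R$, bounded away from $0$ and $\infty$. Let $Y$ start at $y_0$ and jump by $1/n$ and $-1/n$ at rates $nAh(Y)$ and $nBh(Y)$. Then $Y$ satisfies the LDP on $[0,1]$ in the $J_1$ topology with normalization $n$. Its functional $S_h$ is good; it equals $\int_0^1L(h(f),\dot f)dt$ for absolutely continuous $f$ with $f(0)=y_0$, and $\infty$ otherwise.

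\begin{proposition}\label{class}
Assume \eqref{RV}, and let $a\to A$, $b\to B$, where $A,B\in(0,\infty)$. Then the {\rm LDP} holds in $(\DD,J_1)$, and hence in our three spaces, with $\psi=n$ and a good functional $S$. It equals $\int_0^1L(f^\gamma,\dot f)dt$ for absolutely continuous $f\ge0$ with $f(0)=0$, and $\infty$ otherwise.
\end{proposition}

\noindent{\sc Proof.} Here $l=m=\gamma\le1$, and $T\lambda(ny)/n\to Ay^\gamma$, $T\mu(ny)/n\to By^\gamma$ uniformly on bounded sets. Lemma \ref{yule} with $\sigma=A+1$ gives
\begin{equation}\label{cut}
\lim_{M\to\infty}\limsup_{T\to\infty}n^{-1}\ln\PP(\sup\xi_T>M)=-\infty .
\end{equation}
We compare $\xi_T$ with $Y$ for $h(y)=h_\eps(y)=\min\{\max(y,\eps),1/\eps\}^\gamma$. On paths with values in $[0,1/\eps]$, both processes have jump rates $O(n)$. So we may discard paths with more than $Cn$ jumps: by a Poisson bound, they have probability at most $e^{-C'n}$, where $C'\to\infty$ as $C\to\infty$. On the remaining paths, the ratio of the path density of $\xi_T$ to that of $Y$ is at most $e^{n(A+B)\eps^\gamma+o(n)}$. On path segments lying in $[\eps,1/\eps]$, the ratio is $e^{o(n)}$.

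Let $\FF$ be closed, $\FF_M=\FF\cap\{0\le f\le M\}$ and $\eps<1/M$. Then
$$\limsup_{T\to\infty}n^{-1}\ln\PP(\xi_T\in\FF_M)\le-S_{h_\eps}(\FF_M)+(A+B)\eps^\gamma .$$
The function $L(z,v)-\kappa z=\sup_s\{sv-z(\kappa-\Lambda(s))\}$ is nonincreasing and right-continuous in $z$. Hence, on $\{0\le f\le M\}$, the functionals
$$S_{h_\eps}(f)-\kappa\int_0^1\bigl(h_\eps(f)-f^\gamma\bigr)dt$$
increase to $S(f)$ as $\eps\downarrow0$. Their level sets are compact and nested. So their infima over $\FF_M$ increase to $S(\FF_M)$, and $S$ is good on $\{0\le f\le M\}$. They do not exceed $S_{h_\eps}$, and together with \eqref{cut} this proves the upper bound.

Now let $S(f)<\infty$ and let $\eps$ be small. By Lemma \ref{dens}(ii) and \eqref{potter}, $\xi$ climbs monotonically from $0$ to $\lceil2\eps n\rceil$ in time $\eps T$ with probability at least $e^{-Cn\eps\ln(1/\eps)}$. From there, compare with $Y$ started at $2\eps$; the spatial shift of less than $1/n$ changes the rates by a factor $1+o(1)$. The scaled process stays within $\eps$ of $f(t-\eps)+2\eps$ for $t\in[\eps,1]$ with probability at least $e^{-nS_{h_\eps}(f+2\eps)-o(n)}$. By the monotonicity above,
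$$S_{h_\eps}(f+2\eps)\le S(f)+\kappa(2\eps)^\gamma .$$
The resulting paths approach $f$ uniformly as $\eps\to0$, which proves the lower bound. Finally, the lower bound and \eqref{cut} show that each level set of $S$ is uniformly bounded. Hence $S$ is good. \hfill$\Box$

\end{document}
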